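\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Eff}{\mathcal{E}\!\mathit{ff}}
\newcommand{\lp}{\mathbin{\hat{\otimes}}}
\newcommand{\lexp}{\widehat{\exp}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\Fill}{\mathsf{Fill}}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\Size}{\mathsf{Size}}
\newcommand{\step}{\mathsf{step}}

\title{A Quillen model structure on the whole effective topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

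\begin{abstract}
Frumin and Van den Berg built a model structure on the fibrant objects of an elementary topos with an interval and a dominance, and asked whether it extends to all objects. We show that it extends, uniquely, if the topos has a natural numbers object and satisfies the weak choice principle WISC. The extension is proper and cartesian. If moreover the interval is internally projective and connected, and cofibrations are closed under quantification over it, then the fibrations of the extension are exactly the original ones. In particular, the whole effective topos is a model category with the monomorphisms as cofibrations and the Kan fibrations for $\nabla 2$ as fibrations.

Counterexamples show that neither the natural numbers object nor WISC can be omitted, and that in general the fibrations have to change. The second counterexample also confirms a conjecture of Swan on W-types with reductions.
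\end{abstract}

\maketitle

\section{Introduction}

Model structures on toposes are normally built with the small object argument, which needs infinite colimits. Realizability toposes do not have these, although they are a natural place to study the computational content of homotopy type theory. Frumin and Van den Berg \cite{FB} got around this by keeping only the fibrant objects. Given an elementary topos $\E$, an interval with connections and a suitable dominance, they construct a model structure on the full subcategory $\E_f$ of fibrant objects. This subcategory need not be closed under pushouts or pullbacks, and the first open problem in their paper is to extend the model structure to $\E$.

The purpose of this paper is to solve that problem. We prove that an extension exists if and only if every object has a fibrant replacement, and that this is so whenever $\E$ has a natural numbers object and satisfies WISC. Both conditions hold in all Grothendieck toposes and all realizability toposes.

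The fibrations of the extension are in general fewer than those defined in \cite{FB}, although the two classes agree over fibrant bases. One would like them to agree everywhere, and proving this is the main work of the paper. We do so when the interval is internally projective and connected and the cofibrations are closed under $\forall_\I$. This covers the effective topos with the interval $\nabla 2$.

For Grothendieck toposes with all monomorphisms as cofibrations, the existence of the model structure is due to Cisinski \cite{Cisinski}. That the fibrations are those given by open box filling was proved by Sattler \cite{Sattler} in locally presentable categories where fibrations satisfy a locality condition; see also \cite{Coquand,Awodey,CS} for cubical sets. Boulier and Tabareau \cite{BT} obtain a model structure on all types of an axiomatic type theory modelled in cubical sets. Without cocompleteness, the closest result is Swan's \cite{Swan}. His W-types with reductions provide cofibrantly generated weak factorisation systems under WISC, and we use them throughout. A pair of weak factorisation systems leaves the 2-out-of-3 property to be proved, and this is what we add. We assume no infinite colimits, no universes, and no right adjoint to $(-)^\I$. Other approaches to homotopy theory in realizability replace the topos by a different category \cite{Uemura,Maruyama}.

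Several ingredients are borrowed. The weak equivalences are defined as in Cisinski's theory, and the factorisation in Section~\ref{sec:model} is the one of Bousfield and Friedlander \cite{BF}. In Section~\ref{sec:fib}, the use of fibrewise composition comes from \cite{CHM,BT}, the adjustment of filling operators along $\forall_\I$ from \cite{CCHM,OP,Sattler}, and the use of sizes from \cite{FPS}.

Sections~\ref{sec:defs} and~\ref{sec:setup} collect definitions and the facts we need from \cite{FB}. Section~\ref{sec:model} constructs the model structure (Theorems~\ref{thm:criterion} and~\ref{thm:main}), and Section~\ref{sec:fib} identifies its fibrations (Theorem~\ref{thm:complete}). Section~\ref{sec:eff} treats the effective topos. Section~\ref{sec:counter} gives three counterexamples. The last of these is a topos with a natural numbers object on which no extension exists (Theorem~\ref{thm:counter}). Our metatheory is ZFC.

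\section{Categorical definitions}\label{sec:defs}

We use the notions of weak factorisation system, model structure and dominance as in \cite[Section 2]{FB}. We write $f\pitchfork g$ for the lifting property, and $\lp$ and $\lexp$ for the Leibniz product and exponential, so that $f\lp h\pitchfork g$ if and only if $h\pitchfork\lexp(f,g)$. Arguments with elements take place in the internal language of an elementary topos $\E$.

\begin{definition}
An object $I$ is \emph{internally projective} if $(-)^I$ preserves epimorphisms, and \emph{connected} if $2\to 2^I$ is an isomorphism.
\end{definition}

Internal projectivity says that choice over $I$ is valid internally, with parameters. If $I$ is also connected, then
\begin{equation}\label{eq:dist}
\forall i\,(\varphi(i)\lor\psi(i))\ \Rightarrow\ (\forall i\,\varphi(i))\lor(\forall i\,\psi(i)),
\end{equation}
because a function $I\to 2$ choosing a disjunct is constant.

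The axiom WISC (weakly initial sets of covers) says that every map is part of a covering collection square; see \cite[Section 3.1]{Swan}. It holds in Grothendieck and realizability toposes \cite{vdB,Swan}. Apart from Theorem~\ref{thm:swan} below, we use only the following consequence of it. For each family $(B_a)_{a\in A}$ there is a family $(D_c)_{c\in C}$ such that, for every $a$ and every relation $\rho\subseteq B_a\times T$,
\begin{equation}\label{eq:wisc}
\forall x\,\exists t\ \rho(x,t)\ \Rightarrow\ \exists c\,\exists\tau\in T^{D_c}\,\forall x\,\exists d\ \rho(x,\tau(d)).
\end{equation}

\begin{definition}
A \emph{signature with reductions} over an object $B$ consists of a family of \emph{constructors} over $B$. A constructor $k$ over $b$ has an \emph{arity} $\mathrm{Ar}(k)$, a map $s_k:\mathrm{Ar}(k)\to B$, a proposition $\red(k)$ and, if $\red(k)$ holds, an element $r_k\in\mathrm{Ar}(k)$ with $s_k(r_k)=b$. An \emph{algebra} is a family $(V_b)_{b\in B}$ with operations $k:\prod_{x\in\mathrm{Ar}(k)}V_{s_k(x)}\to V_b$ such that $\red(k)$ implies $k(v)=v(r_k)$.
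\end{definition}

These are Swan's polynomials with reductions, with at most one reduction per constructor.

\begin{theorem}[Swan \cite{Swan}]\label{thm:swan}
In a topos with a natural numbers object satisfying WISC, every signature with reductions has an initial algebra.
\end{theorem}

Swan states this for $\Pi W$-pretoposes; a topos with a natural numbers object has W-types by \cite{MP}.

An initial algebra $V$ has the usual \emph{elimination principle}. Let $M$ be a family over $V$. Suppose that for all $k$, $v$ and $m\in\prod_x M(v(x))$ we are given an element of $M(k(v))$, equal to $m(r_k)$ if $\red(k)$ holds. Then $M$ has a section which is computed recursively by these data. This is initiality applied to the total space of $M$. Parameters are handled by taking a product over them.

\section{The axiomatic set-up}\label{sec:setup}

As in \cite[Section 3]{FB}, we fix the following data.
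\begin{enumerate}
\item An elementary topos $\E$.
\item An object $\I$ with a monomorphism $[\partial_0,\partial_1]:1+1\to\I$ and operations $\land,\lor:\I\times\I\to\I$, where $\land$ has two-sided unit $1$ and zero $0$, and $\lor$ has two-sided unit $0$ and zero $1$.
\item A dominance $\C$, classified by $\Sigma\subseteq\Omega$, which is closed under finite unions and contains $[\partial_0,\partial_1]$.
\end{enumerate}
The maps in $\C$ are the \emph{cofibrations}, and those in $\C^\pitchfork$ the \emph{trivial fibrations}. A \emph{fibration} is a map with the right lifting property against all $\partial_e\lp u$ with $e\in\{0,1\}$ and $u\in\C$. The words ``fibration'' and ``fibrant'' always have this meaning unless we say otherwise. Homotopies are defined using $\I$. The following facts are proved in \cite[Sections 2--4]{FB}, building on \cite{GS}.
\begin{itemize}
\item[(F1)] Cofibrations and trivial fibrations form a weak factorisation system. Trivial fibrations are homotopy equivalences, and $\C$ is closed under $\lp$.
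\item[(F2)] If $u\in\C$ and $f$ is a (trivial) fibration, then so is $\lexp(u,f)$. A map $f$ is a fibration if and only if both $\lexp(\partial_e,f)$ are trivial fibrations.
\item[(F3)] Cofibrations, fibrations and homotopy equivalences form a model structure on $\E_f$.
\item[(F4)] If $g$ is a fibration, then $\Pi_g$ preserves fibrations.
\end{itemize}
Every slice $\E/D$ inherits the data (1)--(3), so these facts hold there too. A map of $\E/D$ is a cofibration or a trivial fibration if and only if it is one in $\E$. A fibration $X\to D$ is fibrant in $\E/D$, but the converse need not hold.

\subsection{Filling operators}

By lifting against the generic cofibration, a map is a trivial fibration if and only if it has an \emph{extension operator}: an internal operation extending each $\Sigma$-partial element of a fibre to a total one.

For $e\in\{0,1\}$ and $\varphi\in\Sigma$, put $\bar e=1-e$ and
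\[ \square(e,\varphi)=\{i\in\I\mid i=e\lor\varphi\}. \]
Let $(Z_i)_{i\in\I}$ be a family. A \emph{box} in $Z$ is a triple $(e,\varphi,z)$ with $z\in\prod_{i\in\square(e,\varphi)}Z_i$. A \emph{filling operator} extends each box to an element of $\prod_{i\in\I}Z_i$. For $X\to A$ and $\gamma\in A^\I$, let $\Fill_X(\gamma)$ be the object of filling operators for $(X_{\gamma(i)})_i$. By (F2), $X\to A$ is a fibration if and only if $\Fill_X\to A^\I$ has a section.

It suffices to have a \emph{composition operator} $c$, which for each $\gamma$ and each box $z$ over $\gamma$ gives an element of $X_{\gamma(\bar e)}$, equal to $z(\bar e)$ if $\varphi$ holds. Indeed, for $e=0$ put
\[ \bar z(i)=c\bigl(\gamma(i\land-),\,0,\,\varphi\lor(i=0),\,z(i\land-)\bigr), \]
and dually for $e=1$. This \emph{derived filler} extends $z$ and satisfies $\bar z(\bar e)=c(\gamma,e,\varphi,z)$.

\subsection{Weak equivalences}

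\begin{definition}
A map $f:A\to B$ of $\E$ is a \emph{weak equivalence} if $Z^f:Z^B\to Z^A$ is a homotopy equivalence for every fibrant $Z$. A cofibration which is a weak equivalence is \emph{acyclic}. A \emph{fibrant replacement} of $A$ is an acyclic cofibration from $A$ to a fibrant object.
\end{definition}

\begin{lemma}\label{lem:we}
\begin{enumerate}
\item Weak equivalences satisfy 2-out-of-3 and are closed under retracts.
\item Homotopy equivalences are weak equivalences, and the converse holds in $\E_f$.
\item The pushout of a weak equivalence along a cofibration is a weak equivalence.
\item A cofibration is acyclic if and only if it has the left lifting property against all fibrations between fibrant objects.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F2), $Z^{(-)}$ takes values in $\E_f$ and sends cofibrations to fibrations. So (1) follows from (F3). The functor $Z^{(-)}$ preserves homotopies, and a weak equivalence induces bijections on homotopy classes of maps into fibrant objects; with the Yoneda lemma this gives (2). For (3), apply $Z^{(-)}$ and use that weak equivalences between fibrant objects of a model category are stable under pullback along fibrations.

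For (4), let $u:A\to B$ be acyclic and let $q:Z\to Z'$ be a fibration in $\E_f$. By (F3), $Z^u$ and $Z'^u$ are trivial fibrations. The map $Z^u$ is $\lexp(u,q)$ followed by a pullback of $Z'^u$. So the fibration $\lexp(u,q)$ is trivial by 2-out-of-3. It therefore has a section, and $u\pitchfork q$. Conversely, suppose $u$ has the lifting property. Then $u\pitchfork Z^v$ for all $v\in\C$ and fibrant $Z$. Hence $v\pitchfork Z^u$, and $Z^u$ is a trivial fibration.
\end{proof}

\section{A model structure on the whole topos}\label{sec:model}

\begin{definition}
An \emph{extension} is a model structure on $\E$ whose cofibrations are $\C$, whose fibrant objects are those of $\E_f$, and which restricts to (F3) on $\E_f$. A \emph{strong fibration} is a map with the right lifting property against all acyclic cofibrations.
\end{definition}

By Lemma~\ref{lem:we}(4), each $\partial_e\lp u$ is acyclic. So strong fibrations are fibrations, and the converse holds in $\E_f$.

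\subsection{A criterion}

\begin{lemma}\label{lem:frob}
Let $j:A\to B$ be a fibrant replacement and $g:P\to B$ a fibration. The pullback of $j$ along $g$ is an acyclic cofibration.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:we}(4) it suffices to extend sections of a fibration $q$ over $P$ along $g^*j$. By adjunction, this amounts to extending sections of $\Pi_g q$ along $j$. This is possible, because $\Pi_gq$ is a fibration over the fibrant object $B$ by (F4).
\end{proof}

\begin{proposition}\label{prop:factor}
Suppose that every object has a fibrant replacement, and let $j:Y\to RY$ be one. Every $f:X\to Y$ factors as an acyclic cofibration followed by the pullback along $j$ of a fibration over $RY$.
\end{proposition}

\begin{proof}
Choose a fibrant replacement $X\to RX$ and extend $jf$ to $RX\to RY$. By (F3), factor this as a weak equivalence $RX\to P$ followed by a fibration $P\to RY$. Put $Q=Y\times_{RY}P$. The map $k:Q\to P$ is an acyclic cofibration by Lemma~\ref{lem:frob}, so $X\to Q$ is a weak equivalence by 2-out-of-3. Factor it as a cofibration $X\to Q'$ followed by a trivial fibration $t:Q'\to Q$. Then $X\to Q'$ is acyclic.

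Since cofibrations are stable under pullback, $\Pi_kt:P'\to P$ is a trivial fibration. Since $k$ is monic, $k^*\Pi_kt\cong t$. So $Q'\to Y$ is the pullback of the fibration $P'\to P\to RY$ along $j$.
\end{proof}

\begin{theorem}\label{thm:criterion}
An extension exists if and only if every object of $\E$ has a fibrant replacement. It is then unique, proper and cartesian. Its weak equivalences are those defined above. Its fibrations are the strong fibrations, and these are exactly the retracts of pullbacks of fibrations between fibrant objects.
\end{theorem}

\begin{proof}
The trivial cofibrations of an extension are acyclic by Lemma~\ref{lem:we}(4), so an extension provides fibrant replacements. A map is a weak equivalence, in its sense or in ours, if and only if the induced map between these replacements is a homotopy equivalence. This proves necessity and uniqueness.

Suppose now that fibrant replacements exist. By Proposition~\ref{prop:factor} and the retract argument, acyclic cofibrations and strong fibrations form a weak factorisation system. By the same argument, each strong fibration over $Y$ is a retract in $\E/Y$ of the pullback of a fibration over $RY$. Trivial fibrations are strong fibrations and weak equivalences. Conversely, if a strong fibration $f$ is a weak equivalence, write $f=ti$ with $i\in\C$ and $t$ a trivial fibration. Then $i$ is acyclic, so $f$ is a retract of $t$. With (F1) and Lemma~\ref{lem:we}, we have an extension.

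It is left proper by Lemma~\ref{lem:we}(3), and cartesian by Lemma~\ref{lem:we}(4) and (F2). For right properness it suffices to pull back an acyclic cofibration $u:A\to Y$ along a strong fibration. We may assume that the latter is $j^*g$ for a fibration $g$ over $RY$. The pullbacks of $j$ and $ju$ along $g$ are acyclic by Lemma~\ref{lem:frob}, and 2-out-of-3 finishes the proof.
\end{proof}

\subsection{Fibrant replacement}\label{sec:repl}

Fix an object $A$, and consider the following signature over $1$. For each $a\in A$ there is a constant $\iota(a)$, with no reduction. For each $(e,\varphi)$ there is a constructor $c(e,\varphi,-)$ of arity $\square(e,\varphi)$, with the reduction
\[ \varphi\ \Rightarrow\ c(e,\varphi,u)=u(\bar e). \]

\begin{proposition}\label{prop:repl}
If this signature has an initial algebra $W$, then $\iota:A\to W$ is a fibrant replacement.
\end{proposition}

\begin{proof}
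The object $W$ is fibrant because $c$ is a composition operator. Let $Z\to W$ be a fibration, with a given lift of $\iota$. We extend the lift to a section by elimination. At $c(e,\varphi,u)$, the recursive values form a box in $Z$ over the derived filler $\bar u$. Fill it and evaluate at $\bar e$. The result lies over $c(e,\varphi,u)$, and it is the recursive value at $\bar e$ if $\varphi$ holds. So $\iota$ has the left lifting property against all fibrations. In particular it is a cofibration by (F1), and it is acyclic by Lemma~\ref{lem:we}(4).
\end{proof}

Together with Theorems~\ref{thm:swan} and~\ref{thm:criterion}, this proves:

\begin{theorem}\label{thm:main}
Let $(\E,\I,\C)$ be as in Section~\ref{sec:setup}. If $\E$ has a natural numbers object and satisfies WISC, then the model structure on $\E_f$ has a unique extension to $\E$. This extension is proper and cartesian.
\end{theorem}

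\section{Identifying the fibrations}\label{sec:fib}

In this section $\E$ has a natural numbers object and satisfies WISC, and we assume:
\begin{itemize}
\item[(P1)] $\I$ is internally projective and connected.
\item[(P2)] If $\varphi_i\in\Sigma$ for all $i\in\I$, then $(\forall i\,\varphi_i)\in\Sigma$.
\end{itemize}
Condition (P1) holds in particular if $(-)^\I$ has a right adjoint.

Fix a fibration $X\to A$, and let $\iota:A\to W$ be as in Proposition~\ref{prop:repl}. We will construct a fibration $Y\to W$ such that $X$ is a retract of $\iota^*Y$. The family $Y$ is defined inductively, with composition only inside each fibre. Filling operators along paths of $W$ are then constructed by a separate recursion on those paths.

\subsection{Presentations}

A \emph{presentation} is either an element $a\in A$ or a box $(e,\varphi,u)$ in $W$. Let $\Pres$ be the object of presentations, and define $\pi:\Pres\to W$ and $\red:\Pres\to\Sigma$ by
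\[ \pi(a)=\iota(a),\quad \red(a)=\bot,\qquad \pi(e,\varphi,u)=c(e,\varphi,u),\quad \red(e,\varphi,u)=\varphi. \]

\begin{lemma}\label{lem:noconf}
If $\pi(p)=\pi(p')$, then $p=p'\lor\red(p)\lor\red(p')$.
\end{lemma}

\begin{proof}
Fix $p$. We define $\theta:W\to\{\psi\in\Omega\mid\red(p)\Rightarrow\psi\}$ by elimination, putting
\[ \theta(\pi q)\ =\ (q=p)\lor\red(p)\lor\bigl(\red(q)\land\theta(u(\bar e))\bigr), \]
where the last disjunct is present only for $q=(e,\varphi,u)$. If $\red(q)$ holds, then $q=p$ implies $\red(p)$, which implies $\theta(u(\bar e))$. So the right hand side is then $\theta(u(\bar e))$, and the reduction is respected. Now $\theta(\pi p)$ is true, hence so is $\theta(\pi p')$.
\end{proof}

\subsection{A family over the fibrant replacement}

Let $(Y_b)_{b\in W}$ be the initial algebra for the following signature over $W$.
\begin{itemize}
\item For each presentation $p$ there is an operation $\kappa_p:P(p)\to Y_{\pi p}$, where
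\[ P(a)=X_a,\qquad P(e,\varphi,u)=\prod_{i\in\square(e,\varphi)}Y_{u(i)}. \]
If $p=(e,\varphi,u)$ and $\varphi$ holds, then $\kappa_p(z)=z(\bar e)$. (For $p=a$ we mean one constant for each element of $X_a$.)
\item For each $b\in W$ and each $(e,\psi)$ there is an operation $h(e,\psi,-):Y_b^{\square(e,\psi)}\to Y_b$. If $\psi$ holds, then $h(e,\psi,y)=y(\bar e)$.
\end{itemize}
The operations $h$ make $Y$ fibrant in $\E/W$.

Given a map $D\to\Pres$, write $p$ for the presentation attached to a variable $d\in D$. Then $P(p)$, $Y_{\pi p}$ and $\red(p)$ are objects of $\E/D$. Let $M$ be the pushout of
\[ P(p)\longleftarrow\red(p)\times P(p)\xrightarrow{\ \kappa_p\ }\red(p)\times Y_{\pi p}. \]

\begin{lemma}\label{lem:fibre}
The canonical map $M\to Y_{\pi p}$ has the left lifting property against all fibrations of $\E/D$. Hence it is an acyclic cofibration in $\E/D$.
\end{lemma}

\begin{proof}
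Let $Z\to Y_{\pi p}$ be a fibration in $\E/D$. We are given $s_0(z)\in Z(\kappa_pz)$ for $z\in P(p)$. If $\red(p)$ holds, we are also given $s_1(y)\in Z(y)$ for $y\in Y_{\pi p}$, and $s_0=s_1\kappa_p$. We must find a section extending $s_0$ and $s_1$. We apply elimination for $Y$ to the family whose value at $y\in Y_b$ is
\[ \prod_{d\in D,\ \pi p=b}\{\zeta\in Z(y)\mid\red(p)\Rightarrow\zeta=s_1(y)\}. \]
Fix $d$, and consider the two kinds of constructor.

Suppose $y=\kappa_{p'}(z)$ with $\pi p'=\pi p$. By Lemma~\ref{lem:noconf} we may define $\zeta$ by cases.
\begin{itemize}
\item If $p'=p$, take $s_0(z)$.
\item If $\red(p)$, take $s_1(y)$.
\item If $\red(p')$, then $p'=(e',\varphi',u')$ and $y=z(\bar e')$. Take the recursive value at $z(\bar e')$.
\end{itemize}
Whenever two cases apply, $\red(p)$ holds and both values equal $s_1(y)$. So $\zeta$ is well defined. The second case gives the condition on $\zeta$, and the third shows that the reduction is respected.

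Suppose $y=h(e,\psi,v)$, and let $\bar v$ be the derived filler of $v$. Form a box of shape $\square(e,\psi\lor\red(p))$ in $Z$ over $\bar v$, using the recursive values on $\square(e,\psi)$ and $s_1\bar v$ if $\red(p)$ holds. These agree where both are defined. Fill the box and let $\zeta$ be the value at $\bar e$. It equals $s_1(y)$ if $\red(p)$ holds, and it equals the recursive value at $\bar e$ if $\psi$ holds.

The resulting section extends $s_0$ and $s_1$. The last claim follows from (F1) and Lemma~\ref{lem:we}(4) in $\E/D$.
\end{proof}

Now let $D$ be the object of presentations $p$ together with, when $p=(e,\varphi,u)$, an element of $\prod_{\varphi}\Fill_Y(u)$. This makes sense because $u$ is a total path if $\varphi$ holds. Put $T(a)=X_a$ and $T(e,\varphi,u)=Y_{u(e)}$.

\begin{lemma}\label{lem:transfer}
There is an internal operation which, given a path in $D$ lying over $p\in\Pres^\I$ and a filling operator for $(T(p(i)))_i$, produces an element of $\Fill_Y(\pi p)$.
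\end{lemma}

\begin{proof}
We work in $\E/D$. There is a map $P(p)\to T(p)$, which is the identity for $p=a$ and evaluation at $e$ for $p=(e,\varphi,u)$. It is a trivial fibration. Indeed, its fibre over $y$ consists of the $\varphi$-partial paths over $u$ with value $y$ at $e$, and the filling operator recorded in $D$ extends $\Sigma$-partial elements of this fibre. Since $T(p)$ is fibrant in $\E/D$, so is $P(p)$.

If $\red(p)$ holds, then $\kappa_p$ is evaluation at $\bar e$ on $\prod_iY_{u(i)}$. Filling from the other end shows that $\red(p)\times P(p)\to\red(p)\times Y_{\pi p}$ is a trivial fibration. By Lemma~\ref{lem:we}(3), $P(p)\to M$ is a weak equivalence. By Lemma~\ref{lem:fibre}, so is $\kappa_p:P(p)\to Y_{\pi p}$. Both objects are fibrant in $\E/D$, so there are a map $r:Y_{\pi p}\to P(p)$ and a homotopy $\kappa_pr\simeq1$ over $D$. These exhibit $Y_{\pi p}$ as a retract of
\[ N=\{(z,\omega)\in P(p)\times Y_{\pi p}^{\I}\mid\omega(0)=\kappa_p(z)\}, \]
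with retraction $(z,\omega)\mapsto\omega(1)$. The projection $N\to P(p)$ is a trivial fibration by (F2), hence so is $N\to T(p)$. Fix an extension operator for it.

Now take a box in $Y$ over $\pi p$. Include it in $N$, project it to $T$ and fill it there. For each $i$, lift the result to $N$ by the extension operator, extending the value given when $i=e\lor\varphi$. Finally retract to $Y$.
\end{proof}

\subsection{Recursion on paths}

Since $\I$ is connected, a path $p\in\Pres^\I$ either lies in $A$ or has the form $p(i)=(e,\varphi_i,u_i)$ with $e$ constant. In the first case $p$ has no \emph{premises}. In the second case, its premises are the following paths in $W$:
\begin{itemize}
\item[(a)] the path $i\mapsto u_i(e)$;
\item[(b)] the path $u_i$, for each $i$ such that $\varphi_i$ holds;
\item[(c)] the path $i\mapsto u_i(\bar e)$, which is $\pi p$, if $\forall i\,\varphi_i$ holds.
\end{itemize}

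\begin{lemma}\label{lem:ind}
Let $\mathcal G\subseteq W^\I$ contain $\pi p$ whenever it contains all premises of $p$. Then $\mathcal G=W^\I$.
\end{lemma}

\begin{proof}
Choose $(D_c)_{c\in C}$ as in \eqref{eq:wisc} for the family of all $\square(e,\varphi)$. Let $\Size$ be the W-type with these arities and one further constant. The proper subtree relation $\prec$ on $\Size$ is transitive and well-founded. By recursion define $W_t\subseteq W$ to consist of all $\pi p$, where $p\in A$ or $p$ is a box with values in $\bigcup_{t'\prec t}W_{t'}$. By induction on $W$ and \eqref{eq:wisc}, every element of $W$ lies in some $W_t$.

Call a path $t\in\Size^\I$ \emph{good} if $\mathcal G$ contains every $\gamma$ such that $\gamma(i)\in W_{t(i)}$ for all $i$. Let $\Phi(s)$ say that every path with all values $\prec s$ is good. If $s'\prec s$, then $\Phi(s)$ implies $\Phi(s')$. We claim:
\begin{equation}\label{eq:good}
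\text{if $\Phi(t(i))$ holds for all $i$, then $t$ is good.}
\end{equation}
We use $\prec$-induction on $t(0)$. Let $\gamma(i)\in W_{t(i)}$ for all $i$. By projectivity there is $p\in\Pres^\I$ with $\pi p=\gamma$ such that each $p(i)$ witnesses $\gamma(i)\in W_{t(i)}$. It suffices to show that each premise $\delta$ of $p$ lies in $\mathcal G$.

For $\delta$ of type (a) or (c), projectivity gives a path $t'$ with $t'(i)\prec t(i)$ and $\delta(i)\in W_{t'(i)}$ for all $i$. Then $\Phi(t'(i))$ holds for all $i$ and $t'(0)\prec t(0)$, so $t'$ is good by the induction hypothesis. For $\delta=u_i$ of type (b), projectivity gives a path $t'$ with $t'(j)\prec t(i)$ and $\delta(j)\in W_{t'(j)}$ for all $j$. This path is good by $\Phi(t(i))$. So \eqref{eq:good} holds.

By \eqref{eq:good}, if $\Phi(s')$ holds for all $s'\prec s$, then $\Phi(s)$ holds. Hence $\Phi$ holds everywhere, and by \eqref{eq:good} every path of sizes is good. A last use of projectivity shows that each $\gamma\in W^\I$ lies in $\mathcal G$.
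\end{proof}

\begin{proposition}\label{prop:Yfib}
The map $Y\to W$ is a fibration.
\end{proposition}

\begin{proof}
Let $p\in\Pres^\I$, and let $m$ assign to each premise $\delta$ of $p$ an element of $\Fill_Y(\delta)$. We first define $\step(p,m)\in\Fill_Y(\pi p)$ so that
\begin{equation}\label{eq:step}
\forall i\,\red(p(i))\ \Rightarrow\ \step(p,m)=m(\pi p).
\end{equation}
If $p$ lies in $A$, apply Lemma~\ref{lem:transfer} to the filling operator of $X$. Otherwise, the values of $m$ on premises of type (b) lift $p$ to a path in $D$, and its value on the premise of type (a) is a filling operator for $(T(p(i)))_i$. Lemma~\ref{lem:transfer} gives $f\in\Fill_Y(\pi p)$. Put $\rho=\forall i\,\varphi_i$, which lies in $\Sigma$ by (P2). Given a box of shape $\square(e',\psi)$ over $\pi p$, enlarge it to shape $\square(e',\psi\lor\rho)$ by filling it with $m(\pi p)$ when $\rho$ holds, and then apply $f$. This defines $\step(p,m)$, and \eqref{eq:step} holds.

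Let $\Gamma$ be the least subobject of $\sum_{\gamma\in W^\I}\Fill_Y(\gamma)$ closed under the following rule: if $(\delta,m(\delta))\in\Gamma$ for all premises $\delta$ of $p$, then $(\pi p,\step(p,m))\in\Gamma$. We show that $\Gamma$ is the graph of a section.

We prove by induction on $(\gamma,f)\in\Gamma$ that $(\gamma,f')\in\Gamma$ implies $f'=f$. So let $\gamma=\pi p$ and $f=\step(p,m)$, where the claim holds for all $(\delta,m(\delta))$. By a second induction, on $(\gamma',f')\in\Gamma$, we prove that $\gamma'=\gamma$ implies $f'=f$. Let $f'=\step(p',m')$ with $\pi p'=\gamma$. By Lemma~\ref{lem:noconf} and \eqref{eq:dist}, one of three cases holds.
\begin{itemize}
\item If $p=p'$, then $m=m'$ by the first induction hypothesis, so $f=f'$.
\item If $\forall i\,\red(p(i))$, then $\gamma$ is a premise of $p$ and $f=m(\gamma)$ by \eqref{eq:step}. The first induction hypothesis gives $f'=f$.
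\item If $\forall i\,\red(p'(i))$, then $\gamma$ is a premise of $p'$ and $f'=m'(\gamma)$. The second induction hypothesis gives $f'=f$.
\end{itemize}
So $\Gamma$ is single-valued. If all premises of $p$ lie in the domain of $\Gamma$, then $m$ exists by unique choice, so $\pi p$ lies in the domain too. By Lemma~\ref{lem:ind}, $\Gamma$ is total.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $(\E,\I,\C)$ be as in Section~\ref{sec:setup}. Suppose that $\E$ has a natural numbers object and satisfies WISC, and that {\rm(P1)} and {\rm(P2)} hold. Then the cofibrations, the fibrations and the weak equivalences form a proper cartesian model structure on the whole of $\E$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:criterion} and~\ref{thm:main}, we need only show that every fibration $X\to A$ is strong. Apply Lemma~\ref{lem:fibre} to the inclusion $A\to\Pres$. Here $\red$ is false, so the lemma says that $\kappa:X\to\iota^*Y$ lifts against the fibrations of $\E/A$. As $X$ is fibrant in $\E/A$, the map $\kappa$ has a retraction over $A$. By Proposition~\ref{prop:Yfib}, $X\to A$ is therefore a retract of a pullback of a fibration between fibrant objects.
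\end{proof}

\section{The effective topos}\label{sec:eff}

Following \cite[Section 5]{FB}, we take $\I=\nabla2$ in the effective topos $\Eff$, and we let $\C$ be the class of all monomorphisms.

\begin{theorem}\label{thm:eff}
The effective topos has a proper cartesian model structure whose cofibrations are the monomorphisms and whose fibrations are the maps with the right lifting property against all $\partial_e\lp u$ with $u$ monic. The same holds for the realizability topos over any non-trivial partial combinatory algebra.
\end{theorem}

\begin{proof}
These toposes have a natural numbers object and satisfy WISC, and (P2) is trivial because $\Sigma=\Omega$. Partitioned assemblies are projective, are closed under products and cover all objects \cite{vO}. As $\nabla2$ is one of them, it is internally projective. For a partitioned assembly $P$, the points $(0,x)$ and $(1,x)$ of $\nabla2\times P$ have a common realizer. So every map $\nabla2\times P\to2$ factors through $P$, and $\nabla2$ is connected. Theorem~\ref{thm:complete} now applies.
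\end{proof}

Frumin and Van den Berg also ask whether a fibrant object of $\Eff$ can have non-trivial higher homotopies. Condition (P1) gives a short answer.

\begin{example}
Let $G$ be a finite group. View it as a finite sum of copies of $1$, and so as a subgroup of $\nabla G$. Put $B=\nabla G/G$. By (P1), paths in $B$ lift to $\nabla G$, and two lifts differ by a constant element of $G$. Since $(\nabla G)^\I\cong\nabla G\times\nabla G$, we get
\[ B^\I\cong(\nabla G\times\nabla G)/G\cong B\times\nabla G,\qquad [x,y]\mapsto(xG,\,yx^{-1}). \]
The source map becomes the projection to $B$, which is a trivial fibration because $\nabla G$ is injective. By symmetry the same holds for the target map, so $B$ is fibrant. Its object of loops at the base point is $G$, whose points are pairwise non-homotopic because $\I$ is connected.
\end{example}

\section{Counterexamples}\label{sec:counter}

Throughout this section, $\C$ is the class of all monomorphisms.

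\subsection{Fibrations which are not strong}

\begin{proposition}\label{prop:graphs}
There is a presheaf topos with an interval as in Section~\ref{sec:setup} on which the cofibrations and fibrations are not part of any model structure.
\end{proposition}

\begin{proof}
Take reflexive directed graphs. Let $\I$ have vertices $0,1$ and one edge in each direction, with $\min$ and $\max$ as connections. Let $Y$ have vertices $a,a',b$ and non-degenerate edges
\[ a\to a',\qquad a'\to a,\qquad a\to b,\qquad b\to a'. \]
Let $X\cong\I$ be the full subgraph on $a,a'$. The vertex $b$ is not joined in both directions to any other vertex. So a map $\I\times T\to Y$ which sends one end into $X$ lands in $X$, and $X\to Y$ is a fibration.

The map $\I\to1$ is a homotopy equivalence. By Lemma~\ref{lem:we}(3), $Y\to Y/X\cong\I$ is a weak equivalence, and hence so is $X\to Y$. But $X\to Y$ has no section, so it is not a trivial fibration. A model structure as in the statement would be an extension, and this contradicts Theorem~\ref{thm:criterion}.
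\end{proof}

\subsection{Omitting the natural numbers}

\begin{proposition}\label{prop:finite}
There is a topos satisfying WISC, with an interval as in Section~\ref{sec:setup}, on which no extension exists.
\end{proposition}

\begin{proof}
Take finite $2$-truncated simplicial sets, with $\I=\Delta^1$. Here WISC holds, as one sees by covering each fibre over a representable by a finite sum of representables. The nerve of $\Z/m$ is a $2$-coskeletal Kan complex, so its truncation $B_m$ is fibrant.

Suppose that $\I/\partial\I\to R$ is a fibrant replacement. Concatenating the loop with itself by box filling gives edges $\ell_1,\ell_2,\dots$ of $R$. The map to $B_m$ sending the loop to $1$ extends to $R$, and the extension sends $\ell_k$ to $k$ modulo $m$. So $R$ has at least $m$ edges for every $m$, which is impossible.
\end{proof}

\subsection{Omitting WISC}

This example is a topos-theoretic permutation model. We build toposes $\E_n$ with a measure of complexity which power objects raise by at most one, but which fibrant replacement can raise from $1$ to $n$. We then take sequences of objects of bounded complexity.

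Fix $n\geq1$. A \emph{node} is a sequence $\sigma$ of at most $n$ natural numbers. Its \emph{height} is $n-|\sigma|$, and nodes of height $0$ are \emph{leaves}. Let $U_\sigma$ be the set of nodes extending $\sigma$. Give the set of nodes the topology in which the basic neighbourhoods of $\sigma$ are $U_\sigma$ with finitely many $U_{\sigma i}$ removed. This is a Stone space, which we call $\mathbb T$.

Let $G$ be the group of all functions from leaves to $\Z/2$. Let $G_\sigma$ consist of those supported in $U_\sigma$, and write $g_\sigma\in G_\sigma$ for the restriction of $g$. Put $H_\sigma=0$ if $\sigma$ is a leaf, and otherwise put
\begin{align*}
H_\sigma&=\{g\in G_\sigma\mid g_{\sigma i}\in H_{\sigma i}\text{ for almost all }i\},\\
S_\sigma&=\{g\in G\mid g_{\sigma i}\in H_{\sigma i}\text{ for all }i\}.
\end{align*}
Here ``almost all'' means all but finitely many. For $k\geq1$, let $\tau_k$ be the group topology on $G$ generated by the subgroups $S_\sigma$ with $\sigma$ of height at most $k$. \emph{Open} means $\tau_n$-open.

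\begin{lemma}\label{lem:top}
\begin{enumerate}
\item An open subgroup which is $\tau_k$-closed is $\tau_{k+1}$-open.
\item If $\sigma$ is not a leaf, every open subgroup contains $H_{\sigma i}$ for almost all $i$.
\item For $n\geq2$, the only $\tau_{n-1}$-open subgroup containing $H_\emptyset$ is $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use repeatedly that an element of $G_\sigma$ supported in finitely many $U_{\sigma i}$ lies in $H_\sigma$.

(1) Let $K\supseteq\bigcap_{\sigma\in F}S_\sigma$ with $F$ finite, and let $F_0$ be the set of nodes in $F$ of height at most $k+1$. We show that each $g\in\bigcap_{\sigma\in F_0}S_\sigma$ lies in the $\tau_k$-closure of $K$. Let $F'$ be a finite set of non-leaves of height at most $k$. Let $g'$ agree with $g$ on $\bigcup_{\sigma\in F_0\cup F'}U_\sigma$ and vanish elsewhere. Then $g-g'\in S_\sigma$ for $\sigma\in F'$, and $g'\in S_\sigma$ for $\sigma\in F_0$.

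Now let $\sigma\in F\setminus F_0$, so that each $\sigma i$ has height at least $k+1$. If $\sigma i\in F_0$, then $g'_{\sigma i}=g_{\sigma i}\in H_{\sigma i}$, because $g\in S_{\sigma i}$. If not, $g'_{\sigma i}$ is supported in finitely many $U_{\sigma ij}$. So $g'\in S_\sigma$ in both cases. Hence $g'\in K$, as required.

(2) We have $H_{\sigma i}\subseteq S_\rho$ whenever $\rho\notin U_{\sigma i}$. A given $\rho$ lies in at most one $U_{\sigma i}$.

(3) Such a subgroup contains all $g$ which vanish on a certain finite union of sets $U_i$. It also contains all $g$ supported in that union, since these lie in $H_\emptyset$.
\end{proof}

Let $\E_n$ be the category of simplicial sheaves $X$ on $\mathbb T$ with a $G$-action such that, for every clopen set $U$:
\begin{itemize}
\item[(i)] each simplex of $X(U)$ has an open stabiliser;
\item[(ii)] each $g$ vanishing on the leaves in $U$ acts trivially on $X(U)$.
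\end{itemize}
This is a coreflective subcategory of the topos of all simplicial sheaves with a $G$-action, closed under finite limits and subobjects. So it is a topos. The ambient exponentials and power objects of objects of $\E_n$ satisfy (ii). Those of $\E_n$ are therefore obtained from them by keeping the sections with open stabiliser. We take $\I=\Delta^1$, constant and with trivial action.

Say that $X$ has \emph{level} $k$ if the stabilisers in (i) are $\tau_k$-open. Every object of $\E_n$ has level $n$, and objects of level $k$ are closed under finite limits and subobjects.

\begin{lemma}\label{lem:power}
If $X$ has level $k$, then its power object has level $k+1$.
\end{lemma}

\begin{proof}
An $m$-simplex of the power object over $U$ is a simplicial subsheaf $Y\subseteq X|_U\times\Delta^m$ with open stabiliser $K$. Let $g$ lie in the $\tau_k$-closure of $K$. Each simplex $y$ of $X\times\Delta^m$ over a clopen subset of $U$ has a $\tau_k$-open stabiliser, so $gy=g'y$ for some $g'\in K$. Thus $y\in Y$ if and only if $gy\in Y$. So $K$ is $\tau_k$-closed, and Lemma~\ref{lem:top}(1) applies.
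\end{proof}

Let $K(\Z,n)$ denote the usual simplicial abelian group. For clopen $U$ put
\[ A_n(U)=\bigoplus_{\text{leaves }\lambda\in U}K(\Z,n), \]
where $g$ acts on the summand $\lambda$ by $(-1)^{g(\lambda)}$. This defines an object of $\E_n$ of level $1$. Its stalk at each non-leaf is $0$.

\begin{proposition}\label{prop:level}
If $n\geq2$ and $A_n\to R$ is a fibrant replacement in $\E_n$, then $R$ does not have level $n-1$.
\end{proposition}

\begin{proof}
Let $*$ be the image of $0$ in $R$. We start with three observations.

First, a horn inclusion $\Lambda\to\Delta^m$ is a retract of some $\partial_e\lp(\Lambda\to\Delta^m)$. So $R^{\Delta^m}\to R^{\Lambda}$ is a trivial fibration, and it has a section. Hence all $R(U)$ with $U$ clopen, and all stalks $R_\sigma$, have $G$-equivariant horn fillers. Their fixed points under any subgroup are therefore Kan complexes.

Second, consider a map of simplicial $G$-sets with open stabilisers which is a Kan fibration on $K$-fixed points for all open $K$. It lifts against all $\partial_e\lp u$ with $u$ monic, because monomorphisms are built from cells $G/K\times(\partial\Delta^m\to\Delta^m)$. By adjunction, its skyscraper at a node is a fibration whenever it lies in $\E_n$. Apply this to $K(\Z,n)\to1$ at a leaf $\lambda$. By Lemma~\ref{lem:we}(4), $K(\Z,n)$ is an equivariant retract of $R(U_\lambda)=R_\lambda$.

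Third, apply the same to the based path fibration of $R_\sigma$ at a non-leaf $\sigma$. As $(A_n)_\sigma=0$, we obtain an equivariant pointed contraction of $R_\sigma$.

Write $\Omega^m$ for the iterated loop object at $*$; it preserves fibrant objects by (F2). We prove the following by induction on the height of $\sigma$.
\begin{quote}
For $Q=\Omega^{|\sigma|}R$, there is a vertex $v_\sigma$ of $Q(U_\sigma)^{H_\sigma}$ whose component in $Q(U_\sigma)^{H_\sigma}$ contains no $G$-fixed vertex.
\end{quote}
For a leaf, take a vertex of $\Omega^nK(\Z,n)$ representing $1\in\Z$. Since $G$ acts on this class by a sign, the retraction above proves the claim.

Let $\sigma$ be a non-leaf and put $O=U_\sigma\setminus\{\sigma\}$, the disjoint union of the $U_{\sigma i}$. The $v_{\sigma i}$ are loops in $Q(U_{\sigma i})$. Together they form a loop $\ell$ in $Q(O)$, which is fixed by the open subgroup $S_\sigma$ by (ii). Regard $O$ as a subterminal object. The restriction map $Q^\I\to Q^{\square(0,O)}$ is a trivial fibration, so it has a section in $\E_n$. Applying this section to the box $(*,\ell)$ gives a path $\omega$ in $Q(U_\sigma)$ which starts at $*$ and restricts to $\ell$ on $O$. Let $v_\sigma$ be its endpoint.

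If $g\in H_\sigma$, then $g\ell$ and $\ell$ agree on almost all $U_{\sigma i}$. So $gv_\sigma$ and $v_\sigma$ agree on a neighbourhood of $\sigma$. On $O$ both equal $*$. Hence $v_\sigma$ is fixed by $H_\sigma$.

Suppose that $\alpha$ is an $H_\sigma$-fixed path from $v_\sigma$ to a $G$-fixed vertex $w$. The stalk $Q_\sigma$ is equivariantly contractible. So it contains a $G$-fixed path $\beta$ from $w$ to $*$, and a null-homotopy of the loop formed by $\omega$, $\alpha$ and $\beta$. These finitely many simplices are defined over some clopen neighbourhood $V$ of $\sigma$, where they are fixed by an open subgroup. For almost all $i$ we have $U_{\sigma i}\subseteq V$, and the following hold on $U_{\sigma i}$.
\begin{itemize}
\item The null-homotopy is fixed by $H_{\sigma i}$, by Lemma~\ref{lem:top}(2).
\item The path $\alpha$ is fixed by $G$, by (ii) and the inclusion $G_{\sigma i}\subseteq H_\sigma$.
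\item The path $\beta$ is fixed by $G$. Otherwise, for infinitely many $i$ choose $g_i\in G_{\sigma i}$ moving $\beta|_{U_{\sigma i}}$. By (ii), the element of $G$ with components $g_i$ would move the germ of $\beta$ at $\sigma$.
\end{itemize}
For such an $i$, the loop $v_{\sigma i}=\omega|_{U_{\sigma i}}$ is homotopic in $Q(U_{\sigma i})^{H_{\sigma i}}$ to a loop in $Q(U_{\sigma i})^G$. This contradicts the induction hypothesis and proves the claim.

At the root we obtain a vertex of $R(\mathbb T)$ fixed by $H_\emptyset$ but not by $G$. Its stabiliser is not $\tau_{n-1}$-open, by Lemma~\ref{lem:top}(3).
\end{proof}

\begin{theorem}\label{thm:counter}
There is an elementary topos with a natural numbers object and an interval as in Section~\ref{sec:setup} on which no extension exists.
\end{theorem}

\begin{proof}
Let $\E$ be the full subcategory of $\prod_{n\geq1}\E_n$ on the sequences $(X_n)$ for which there is a $k$ such that every $X_n$ has level $k$. It is closed under finite limits and subobjects, and under power objects by Lemma~\ref{lem:power}. So it is a topos and the inclusion is logical. It contains the natural numbers object, the interval and the object $A=(A_n)$, all of which have level $1$.

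Suppose that $A\to R$ is a fibrant replacement in $\E$. Any diagram in $\E_n$ becomes one in $\E$ when we put $0$, or $1$, in all other components. Testing against such diagrams shows that $R_n$ is fibrant, and that $A_n\to R_n$ lifts against fibrations between fibrant objects. So each $A_n\to R_n$ is a fibrant replacement. By Proposition~\ref{prop:level}, the levels of the $R_n$ are unbounded, a contradiction. Theorem~\ref{thm:criterion} now applies.
\end{proof}

Proposition~\ref{prop:repl} used nothing beyond the existence of the initial algebra. So we also obtain the following statement, conjectured by Swan \cite[Section 9.3.1]{Swan}.

\begin{corollary}
There is a topos with a natural numbers object in which a polynomial with reductions, having at most one reduction per constructor, has no initial algebra.
\end{corollary}

\section{Conclusions and further questions}

\subsection{Summary}
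The model structure of Frumin and Van den Berg extends to the whole topos exactly when fibrant replacements exist. A natural numbers object and WISC together guarantee this, and neither does so alone. In realizability toposes the extension has the same fibrations as the original definition, although this fails for some presheaf toposes.

\subsection{Further questions}
Conditions (P1) and (P2) are sufficient for all fibrations to be strong, but they are not necessary: in simplicial sets $\Delta^1$ is not internally projective. It would be good to have one condition covering both simplicial sets and $\Eff$.

We have not constructed univalent universes, and the question from \cite{FB} about a universal discrete fibration in $\Eff$ is not addressed here. It would also be interesting to compare the $\infty$-category presented by Theorem~\ref{thm:eff} with the realizability $\infty$-toposes discussed in \cite{Maruyama}.

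\begin{thebibliography}{99}

\bibitem{Awodey} S.~Awodey. Cartesian cubical model categories. arXiv:2305.00893, 2023.

\bibitem{vdB} B.~van den Berg. Predicative toposes. arXiv:1207.0959, 2012.

\bibitem{BT} S.~Boulier and N.~Tabareau. Model structure on the universe of all types in interval type theory. \emph{Math. Structures Comput. Sci.} 31, 2021.

\bibitem{BF} A.~K. Bousfield and E.~M. Friedlander. Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets. In \emph{Lecture Notes in Math.} 658, Springer, 1978.

\bibitem{CS} E.~Cavallo and C.~Sattler. Relative elegance and cartesian cubes with one connection. arXiv:2211.14801, 2022.

\bibitem{Cisinski} D.-C. Cisinski. Th\'eories homotopiques dans les topos. \emph{J. Pure Appl. Algebra} 174:43--82, 2002.

\bibitem{CCHM} C.~Cohen, T.~Coquand, S.~Huber and A.~M\"ortberg. Cubical type theory: a constructive interpretation of the univalence axiom. In \emph{TYPES 2015}, LIPIcs 69, 2018.

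\bibitem{Coquand} T.~Coquand. Some examples of complete Cisinski model structures. Note, \url{https://www.cse.chalmers.se/~coquand/cis3.pdf}.

\bibitem{CHM} T.~Coquand, S.~Huber and A.~M\"ortberg. On higher inductive types in cubical type theory. In \emph{LICS 2018}.

\bibitem{FPS} M.~P. Fiore, A.~M. Pitts and S.~C. Steenkamp. Quotients, inductive types, and quotient inductive types. arXiv:2101.02994, 2021.

\bibitem{FB} D.~Frumin and B.~van den Berg. A homotopy-theoretic model of function extensionality in the effective topos. \emph{Math. Structures Comput. Sci.} 29, 2019. Section numbers refer to arXiv:1701.08369.

\bibitem{GS} N.~Gambino and C.~Sattler. The Frobenius condition, right properness, and uniform fibrations. \emph{J. Pure Appl. Algebra} 221, 2017.

\bibitem{Maruyama} Y.~Maruyama. Higher realizability toposes. arXiv:2611.29832, 2026.

\bibitem{MP} I.~Moerdijk and E.~Palmgren. Wellfounded trees in categories. \emph{Ann. Pure Appl. Logic} 104:189--218, 2000.

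\bibitem{vO} J.~van Oosten. \emph{Realizability: An Introduction to its Categorical Side}. Elsevier, 2008.

\bibitem{OP} I.~Orton and A.~M. Pitts. Axioms for modelling cubical type theory in a topos. \emph{Log. Methods Comput. Sci.} 14(4), 2018.

\bibitem{Sattler} C.~Sattler. The equivalence extension property and model structures. arXiv:1704.06911, 2017.

\bibitem{Swan} A.~W. Swan. W-types with reductions and the small object argument. arXiv:1802.07588, 2018.

\bibitem{Uemura} T.~Uemura. Cubical assemblies, a univalent and impredicative universe and a failure of propositional resizing. arXiv:1803.06649, 2018.

\end{thebibliography}

\end{document}
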